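\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{anysize}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cc}{cc}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gdiv}{\,\frac{\, *\, }{}\,}

\begin{document}

\title{Colorful theorems for strong convexity beyond generating sets}
\author{Claude}
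\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen and Karasev proved a colorful Carath\'eodory theorem for $K$-strongly convex hulls when $K\subset\R^n$ is a generating set. We replace this assumption by a necessary one, the finiteness of the non-colorful Carath\'eodory number $c$. For every convex body $c+n$ colors suffice, and for $n\ge4$ some polytopes require at least $c+n-2$. For strictly convex bodies the optimal number of colors is exactly $c$. For generating sets we obtain a stronger conclusion with $n+1$ colors, without using topology. Finally, we show that a $C^2$ body of positive curvature has finite $c$ only if it is a generating set.
\end{abstract}

\maketitle

\section{Introduction}

If a point of $\R^n$ lies in the convex hull of each of $n+1$ sets, then it also lies in the convex hull of some \emph{transversal} of these sets, that is, a choice of one point from each of them. This is B\'ar\'any's colorful Carath\'eodory theorem~\cite{ba1982}. Holmsen and Karasev~\cite{hk2017} extended it to strong convexity, where halfspaces are replaced by the translates of a convex body $K$, under a restrictive assumption on $K$. The purpose of this paper is to remove that assumption.

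We begin with the relevant notions, following~\cite{balashov2000,hk2017}. Throughout, $n\ge2$, a convex body is a convex compactum with nonempty interior, and
$$
K\gdiv X=\bigcap_{x\in X}(K-x)=\{t: X+t\subseteq K\}.
$$

\begin{definition}
Let $K\subset\R^n$ be a convex body. The sets $K\gdiv X$ with $X\neq\emptyset$ are called \emph{$K$-strongly convex}. If $X$ lies in a translate of $K$, its \emph{strongly convex hull} is $\conv_KX=K\gdiv(K\gdiv X)$. The body $K$ is a \emph{generating set} if every nonempty $K$-strongly convex set is a Minkowski summand of $K$.
\end{definition}

Call a set $X$ \emph{separable} if some translate of $K$ contains $X$ and misses the origin, that is, if $K\gdiv X\not\subseteq K$. For a set lying in a translate of $K$, this means $0\notin\conv_KX$.

\begin{definition}
The \emph{Carath\'eodory number} $c(K)$ is the least $c$ such that every finite $X$ with $0\in\conv_KX$ has a subset $Y$ with $|Y|\le c$ and $0\in\conv_KY$. The \emph{colorful Carath\'eodory number} $\cc(K)$ is the least $m$ with the following property: if all transversals of nonempty finite sets $X_1,\dots,X_m\subset\R^n$ are separable, then some $X_i$ is separable. Either number may be infinite.
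\end{definition}

Taking equal colors shows that $c(K)\le\cc(K)$. For generating sets, Karasev~\cite{kar2001car} proved $c(K)\le n+1$, and the main theorem of~\cite{hk2017} is the inequality $\cc(K)\le n+1$. It was also shown in~\cite{hk2017} that $c(K)$ can be infinite. Later work on strong convexity has dealt with the non-colorful number. Bui and Karasev~\cite{bk2021} proved that $c(K)\ge n$ always, with equality for products of generating sets, and Bui~\cite{bui2025} estimated $c(K)$ in terms of the normals of $K$. There are also colorful theorems for abstract convexity spaces~\cite{pyz2025,chjl2026}. They require a bound on the size of sets in convex position, which for strong convexity fails already when $K$ is a disk.

Our first result applies to all convex bodies. Let $f(K)\le n-1$ be the largest dimension of a convex subset of $\partial K$.

\begin{theorem}\label{theorem:general}
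Let $K\subset\R^n$ be a convex body, and let $X_1,\dots,X_m\subset\R^n$ be nonempty finite sets all of whose transversals are separable. Suppose that
\begin{enumerate}
\item[(a)] $m\ge c(K)+f(K)+1$, or
\item[(b)] $K$ is a generating set and $m\ge n+1$.
\end{enumerate}
Then $X_i\cup T$ is separable for some index $i$ and some transversal $T$. In particular, every convex body satisfies
$$
c(K)\le\cc(K)\le c(K)+n.
$$
\end{theorem}

Thus a colorful Carath\'eodory theorem holds for $K$ exactly when a non-colorful one does. Part (b) strengthens~\cite[Theorem~1.3]{hk2017} under the same hypothesis, since the separating translate now contains points of all colors. Its proof is by optimization, which answers a question raised in~\cite[Section~5]{hk2017}.

The best one could hope for is that the colors cost nothing, so that $\max\{c(K),n+1\}$ of them always suffice. This is true for strictly convex bodies and false in general.

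\begin{theorem}\label{theorem:strict}
If $K$ is a strictly convex body, then $\cc(K)=c(K)$.
\end{theorem}

\begin{theorem}\label{theorem:example}
For every $n\ge4$ there are polytopes $K\subset\R^n$, with $c(K)$ finite and arbitrarily large, such that $\cc(K)\ge c(K)+n-2$.
\end{theorem}

So for $n\ge4$ the additive term $n$ in Theorem~\ref{theorem:general} is within $2$ of the best possible one; we do not determine the latter exactly. The strictly convex bodies with finite $c(K)$ are dense among all convex bodies and, for $n\ge3$, need not be generating sets; see Remark~\ref{remark:ball}. For smooth bodies, on the other hand, there is a dichotomy.

\begin{theorem}\label{theorem:smooth}
Let $K\subset\R^n$ be a convex body with $C^2$ boundary of positive curvature. If $K$ is a generating set, then $c(K)=\cc(K)=n+1$. Otherwise $c(K)=\cc(K)=\infty$.
\end{theorem}

Holmsen and Karasev asked whether $c(K)<\infty$, or $c(K)=n+1$, is equivalent to the generating property. In general neither is, as a square pyramid in $\R^3$ shows~\cite{bui2025}. By Theorem~\ref{theorem:smooth}, both equivalences hold for $C^2$ bodies of positive curvature.

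\medskip

We write $h(A,u)=\sup_{a\in A}\ip ua$, and $F(A,u)$ for the face of $A$ where this supremum is attained. For convex compacta both are additive under Minkowski addition, and $A+Q=G$ implies $Q=G\gdiv A$. A boundary point of a convex body is \emph{regular} if it has a unique outer unit normal. The non-regular points have $(n-1)$-dimensional measure zero, and the body is the intersection of its supporting halfspaces at regular points. See~\cite{schneider} for these facts. For $0<\lambda<1$ we have
\begin{equation}\label{eq:homothet}
\lambda(K-x)=K\gdiv\bigl((1-\lambda)K+\lambda x\bigr),
\end{equation}
so smaller homothets of $K$ are $K$-strongly convex. Translating $K$ does not affect separability. A \emph{partial transversal} is a subset of a transversal, and equal points of different colors are regarded as different elements.

\medskip

{\em Outline of the paper.} Theorem~\ref{theorem:general} is proved in Section~\ref{section:general} by reducing it to the ordinary colorful Helly theorem inside a face of $K$. Section~\ref{section:strict} proves Theorem~\ref{theorem:strict} by bounding the homology of the complex of separable sets. Section~\ref{section:example} constructs the polytopes of Theorem~\ref{theorem:example}. Section~\ref{section:smooth} contains the proof of Theorem~\ref{theorem:smooth} and two questions.

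\section{Proof of Theorem~\ref{theorem:general}}
\label{section:general}

We use Lov\'asz's colorful Helly theorem in the following form, which follows from~\cite[Theorem~2.1]{km2005} and~\cite{wegner1975}.

\begin{proposition}\label{proposition:helly}
Consider at least $d+1$ nonempty finite families of convex sets in $\R^d$, such that every choice of one set from each family has a common point. Then some point lies in all sets of one family and in at least one set of every other family.
\end{proposition}

We also need a simple observation on contact points.

\begin{lemma}\label{lemma:contact}
Let $A$ be a nonempty compactum, $Q=K\gdiv A$, and $z\in\partial Q$. Then $t+z\in\partial K$ for some $t\in A$. For every such $t$, each outer normal of $K$ at $t+z$ is an outer normal of $Q$ at $z$.
\end{lemma}

\begin{proof}
If $A+z\subset\inte K$, then $z\in\inte Q$. The second claim follows from $Q\subseteq K-t$.
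\end{proof}

B\'ar\'any's proof~\cite{ba1982} considers the point of the colorful hulls nearest to the origin. For a general $K$ this may be a corner of a hull, so we take instead the first point hit by a generic ray.

\begin{proof}[Proof of Theorem~\ref{theorem:general}{\rm(a)}]
Assume $0\in\inte K$, and choose $\lambda<1$ so close to $1$ that $\lambda(K\gdiv T)\not\subseteq K$ for every transversal $T$. For a nonempty partial transversal $S$ put
$$
Y_S=(1-\lambda)K+\lambda S,\qquad A_S=K\gdiv Y_S=\lambda(K\gdiv S),\qquad Q_S=K\gdiv A_S,
$$
where we used~\eqref{eq:homothet}. The set $Q_S$ contains $Y_S$, so it is a convex body. It misses the origin and grows with $S$.

Almost every ray from the origin has the following property: if it meets some $Q_S$, then it enters $Q_S$ at a regular point and meets $\inte Q_S$. Fix such a ray meeting the union of the $Q_T$ over all transversals $T$. Let $z$ be its first point in this union, say $z\in Q_T$.

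For small $\delta>0$ the point $z_\delta=(1+\delta)z$ is in $\inte Q_T$, so $K\gdiv Y_T\subset\inte K-z_\delta$. By compactness the same inclusion holds for a finite subset $Y\subset Y_T$, and so $z_\delta\in\conv_KY$. At most $c(K)$ points of $Y$ are needed for this, hence $z_\delta\in Q_S$ for some $S\subseteq T$ with $|S|\le c(K)$. Letting $\delta\to0$, we find such an $S$ with $z\in Q_S$. The ray enters $Q_S$ at $z$. Therefore $Q_S$ has a unique outer unit normal $u$ at $z$, and $\ip uz<0$. The convex set
$$
B=A_S\cap\bigl(F(K,u)-z\bigr)
$$
is thus disjoint from $K$, and it has dimension at most $f(K)$.

Let $T'\supseteq S$ be any transversal. Then $z\in Q_{T'}$, and $z\in\partial Q_{T'}$ by the choice of $z$. Lemma~\ref{lemma:contact} gives $t\in A_{T'}$ with $t+z\in\partial K$. An outer unit normal of $K$ at $t+z$ is an outer normal of $Q_{T'}\supseteq Q_S$ at $z$, so it equals $u$. Hence $t\in B$.

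We may therefore apply Proposition~\ref{proposition:helly} to the sets $B\cap\lambda(K-x)$, where $x$ runs over the $m-|S|\ge f(K)+1$ colors not used in $S$. We get an index $i$, a transversal $T''\supseteq S$, and a point $t\notin K$ with $t/\lambda\in K\gdiv(X_i\cup T'')$. Since $0\in K$, also $t/\lambda\notin K$.
\end{proof}

For a generating set we will pass to smaller and smaller faces, lowering the dimension by at least one for every color spent. Consider triples $(S,B,G)$, where $S$ is a partial transversal, $B\subseteq K\gdiv S$ is a nonempty closed convex set, and $G$ is a convex compactum. We allow $S=\emptyset$ only in the \emph{initial} triple $(\emptyset,\R^n,K)$. For a nonempty partial transversal $\sigma\supseteq S$ put $B_\sigma=B\cap(K\gdiv\sigma)$.

Call the triple \emph{admissible} if $\dim B\le n-|S|$ and every nonempty $B_\sigma$ is a summand of $G$. In this case we write
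$$
G=B_\sigma+Q_\sigma .
$$
The set $Q_\sigma=G\gdiv B_\sigma$ grows with $\sigma$. It is defined only when $B_\sigma\ne\emptyset$, and every condition on $Q_\sigma$ below includes this requirement. A family of partial transversals is \emph{increasing} if it is nonempty and closed under extension.

\begin{lemma}\label{lemma:face}
Let $(S,B,G)$ be admissible. Let $z$ and $u\neq0$ be such that $\mathcal T=\{\sigma: z\in F(Q_\sigma,u)\}$ is increasing, and put $\alpha=h(G,u)-\ip uz$. Then there is an admissible triple $(S',B',G')$ with
$$
S'\ne\emptyset,\qquad B'\subseteq\{t\in B:\ip ut=\alpha\},\qquad G'=F(G,u)-z,
$$
for which $\{\sigma:0\in Q'_\sigma\}$ is increasing.
\end{lemma}

\begin{proof}
Take $\tau\in\mathcal T$, so that $h(B_\tau,u)=\alpha$. Let $S'$ be inclusion-minimal such that $S\subseteq S'\subseteq\tau$ and $h(B\cap(K\gdiv S'),u)=\alpha$. Then $S'\ne\emptyset$, and we put $B'=F(B_{S'},u)$.

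For $\sigma\supseteq S'$, the set $B'_\sigma$ is nonempty exactly when $h(Q_\sigma,u)=\ip uz$. In that case $B'_\sigma=F(B_\sigma,u)$ is a summand of $G'$, with $Q'_\sigma=F(Q_\sigma,u)-z$. Hence $\{\sigma:0\in Q'_\sigma\}$ consists of the members of $\mathcal T$ containing $S'$, and it is increasing.

It remains to bound $\dim B'$. Write $S'\setminus S=\{x_1,\dots,x_r\}$. By minimality there are points $p_i\in B\cap(K\gdiv(S'\setminus\{x_i\}))$ with $\ip u{p_i}>\alpha$. Let $o$ be a relative interior point of $B'$, and let $V$ be the linear span of $B'-o$. We claim that the vectors $p_i-o$ are linearly independent modulo $V$. If not, then
$$
o+\sum_{i\in I}\mu_i(p_i-o)=o+v+\sum_{i\in J}\mu_i(p_i-o)
$$
with $I\ne\emptyset$, $I\cap J=\emptyset$, $\mu_i>0$, and $v\in V$. We may scale the $\mu_i$ and $v$ to be small. The left side then lies in $B$ and in $K-x_l$ for all $l\notin I$, while the right side lies in $K-x_l$ for all $l\notin J$. So this point lies in $B_{S'}$, although its scalar product with $u$ exceeds $\alpha$. This proves the claim, and $\dim B'\le\dim B-r\le n-|S'|$.
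\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}{\rm(b)}]
Call an admissible triple \emph{good} if $S\neq\emptyset$, $B\cap K=\emptyset$, and $\{\sigma:0\in Q_\sigma\}$ is increasing.

The initial triple is admissible because $K$ is generating, and none of its sets $Q_\sigma$ contains the origin. Let $z$ be a point of their union nearest to the origin, and put $u=-z$. Then $z\in F(Q_\sigma,u)$ if and only if $z\in Q_\sigma$, so Lemma~\ref{lemma:face} applies. Since $\alpha=h(K,u)+|z|^2$, it produces a good triple.

Now take a good triple $(S,B,G)$ with $\dim G$ minimal. We claim that $0\in Q_S$. Suppose not, and pick $q\in Q_S$; this nonzero point lies in every $Q_\sigma$. Let $\varepsilon>0$ be smaller than all the nonzero numbers $\dist(0,Q_\sigma)$. Let $y$ be the last point of the ray $\{-sq:s\ge0\}$ whose distance from $\bigcup_\sigma Q_\sigma$ is at most $\varepsilon$. This distance equals $\varepsilon$. Let it be attained at $z\in Q_\tau$, and put $u=y-z$. Again $z\in F(Q_\sigma,u)$ if and only if $z\in Q_\sigma$.

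Suppose $z\in Q_\sigma$. Both $q$ and $y$ are within $\varepsilon$ of $Q_\sigma$, and hence so is $0\in[q,y]$. By the choice of $\varepsilon$ we get $0\in Q_\sigma$. As the triple is good, $Q_{\sigma'}$ is defined for every extension $\sigma'$ of $\sigma$, and it contains $z$. So Lemma~\ref{lemma:face} applies and gives a good triple with $G'=F(G,u)-z$. The summand $Q_\tau$ of $G$ contains $0$, $q$, and $z$, so the nonzero vector $u$ is parallel to the affine hull of $G$. Therefore $\dim G'<\dim G$, a contradiction.

Thus $0\in Q_S$, and consequently $B_T\neq\emptyset$ for every transversal $T\supseteq S$. There are $m-|S|\ge\dim B+1$ colors not used in $S$. Proposition~\ref{proposition:helly}, applied to the sets $B\cap(K-x)$ of these colors, completes the proof because $B\cap K=\emptyset$.
\end{proof}

\begin{remark}
The origin in part (b) can be replaced by a convex compactum $C$. Start from the triple $(\emptyset,\R^n,K+(-C))$, and require $B$ to miss $K+(-C)$ in a good triple. This strengthens~\cite[Theorem~3.1]{hk2017} in the same way.
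\end{remark}

\section{Proof of Theorem~\ref{theorem:strict}}
\label{section:strict}

In this section $K$ is strictly convex and $0\in\inte K$. We may assume that $c=c(K)$ is finite. Theorem~\ref{theorem:general} gives $\cc(K)\le c+1$, and we use topology to save the last color.

All homology is reduced, with rational coefficients. The complex $\{\emptyset\}$ is the only one with $\tilde H_{-1}\ne0$, and the complex with no faces at all has zero homology. A finite simplicial complex is \emph{$d$-Leray} if all its induced subcomplexes have $\tilde H_j=0$ for $j\ge d$. We use the following case of~\cite[Theorem~1.6]{km2005}: if the vertices of a $d$-Leray complex are partitioned into $d+1$ nonempty parts and all transversals are faces, then one of the parts is a face.

For a finite $X\subset\R^n\setminus\{0\}$, let $\mathcal C(X)$ be the complex of its separable subsets. Repeating a point of $X$ does not change the homotopy type of this complex. So Theorem~\ref{theorem:strict} is a consequence of the following statement.

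\begin{proposition}\label{proposition:leray}
For every finite $X\subset\R^n\setminus\{0\}$ and every $j\ge c-1$, we have $\tilde H_j(\mathcal C(X))=0$.
\end{proposition}

We need four lemmas. The first uses the method of~\cite{bk2021,bui2025} for bounding $c$ from below.

\begin{lemma}\label{lemma:lower}
We have $c\ge n+1$. Consequently, every finite non-separable set has a non-separable subset of at most $c$ points.
\end{lemma}

\begin{proof}
For $v\ne0$, the points of $\partial K$ having a normal orthogonal to $v$ form a closed nowhere dense subset of $\partial K$. Indeed, the line with direction $v$ through such a point $p$ meets $K$ only at $p$. So the parallel lines through nearby interior points cross $\partial K$ near $p$, at points outside this subset.

Choose finitely many regular points whose unit normals contain the origin in the interior of their convex hull. By the previous paragraph, we can replace them one at a time by nearby regular points so that any $n$ of the normals become linearly independent. By Carath\'eodory's theorem, some $n+1$ of these points $p_0,\dots,p_n$ have outer normals $u_0,\dots,u_n$, suitably scaled, with $\sum u_i=0$.

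Define $x_0,\dots,x_n$ by $\ip{u_i}{x_l}=-\delta$ for $i\ne l$, where $\delta>0$ is small. Then $\sum x_l=0$, so $0\in\conv_K\{x_0,\dots,x_n\}$. Since $p_i$ is regular, $p_i+x_l\in\inte K$ for all $l\ne i$. Moving $p_i$ slightly out of $K$ shows that $\{x_l:l\ne i\}$ is separable. Hence $c\ge n+1$.

The second claim is the definition of $c$ if the set lies in a translate of $K$. Otherwise it follows from Helly's theorem.
\end{proof}

Call a set \emph{small} if it is $K$-strongly convex and lies in the interior of a translate of $K$. If $A$ is small and nonempty, then $K\gdiv A$ is a convex body.

\begin{lemma}\label{lemma:closed}
If the intersection of finitely many small sets lies in $\inte K$, then so does the intersection of at most $c$ of them.
\end{lemma}

\begin{proof}
We may assume that the sets $A_i$ are nonempty. Put $Q_i=K\gdiv A_i$. Then $A_i=K\gdiv Q_i=K\gdiv(Q_i\setminus\{0\})$. By compactness there is a finite $Y\subset\bigcup_iQ_i\setminus\{0\}$ with $K\gdiv Y\subset\inte K$, and $\lambda Y$ is non-separable for all $\lambda<1$ close to $1$.

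Suppose that $Y'\subseteq Y$ and $t\in(K\gdiv Y')\setminus\inte K$. We check that $\lambda Y'$ is separable for $\lambda<1$ close to $1$. If $t\notin K$, then $\lambda t\in(K\gdiv\lambda Y')\setminus K$. If $t\in\partial K$, then strict convexity gives $t+\lambda Y'\subset\inte K$, and we can move $t$ slightly out of $K$.

Fix a $\lambda$ that works for all $Y'$. Applying Lemma~\ref{lemma:lower} to $\lambda Y$, we get $Y'\subseteq Y$ with $|Y'|\le c$ and $K\gdiv Y'\subset\inte K$. Each $K-y$ with $y\in Y'$ contains one of the $A_i$, which proves the lemma.
\end{proof}

The next lemma provides exposed points. Related results of Krein--Milman type are found in~\cite{balashov2000,jmr2017}.

\begin{lemma}\label{lemma:exposed}
Let $R$ be small and $A$ be $K$-strongly convex, with $R\not\subseteq A$. Then there is $t\in R\setminus A$ such that, for every open $U\ni t$, some translate of $K$ contains $R\setminus U$ and misses $t$.
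\end{lemma}

\begin{proof}
Choose $x$ with $A\subseteq K-x$ and $x\notin Q:=K\gdiv R$. There is a regular point $z\in\partial Q$ whose outer normal $u$ satisfies $\ip ux>\ip uz$. By Lemma~\ref{lemma:contact} and strict convexity, $R+z$ meets $\partial K$ in exactly one point $t+z$, the only point of $F(K,u)$. Then $t+x\notin K$, so $t\notin A$. The compact set $(R\setminus U)+z$ lies in $\inte K$, so $K-z-\delta u$ is the required translate for small $\delta>0$.
\end{proof}

The following lemma is the main step. It combines Wegner's sweeping argument~\cite{wegner1975} with the removal of extreme points used to compute Helly numbers of finite convex geometries~\cite{ej1985}. For a related colorful theorem on discrete sets, see~\cite{dlor2017}.

\begin{lemma}\label{lemma:link}
Let $R$ be small, and let $\{A_i\}_{i\in I_0}$ be finitely many $K$-strongly convex subsets of $R$. For $I\subseteq I_0$ and $B\subseteq R$ put
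$$
\mathcal N(I,B)=\Bigl\{\sigma\subseteq I:\ B\cap\bigcap_{i\in\sigma}A_i\not\subseteq\inte K\Bigr\}.
$$
Then $\tilde H_j(\mathcal N(I_0,R))=0$ for $j\ge c-1$.
\end{lemma}

\begin{proof}
Suppose $\tilde H_j(\mathcal N(I_0,R))\ne0$ for some $j\ge0$. For $k=0,1,\dots,j+1$ we construct points $t_1,\dots,t_k\in R\setminus\inte K$, small sets $B_1,\dots,B_k\subseteq R$, and a nonempty $I\subseteq I_0$ such that:
\begin{enumerate}
\item $t_l\in B_{l'}$ if and only if $l\ne l'$;
\item $t_1,\dots,t_k\in A_i$ for all $i\in I$;
\item $\tilde H_{j-k}(\mathcal N(I,B))\ne0$, where $B=R\cap B_1\cap\dots\cap B_k$.
\end{enumerate}
For $k=0$ take $I=I_0$. Suppose the construction is done for some $k\le j$.

Consider the $K$-strongly convex sets $R'\subseteq R$ that contain $t_1,\dots,t_k$ and satisfy $\tilde H_{j-k}(\mathcal N(I,B\cap R'))\ne0$. Given a chain of such sets, the complex of its intersection equals the complex of one of its members, by compactness and the finiteness of $I$. So by Zorn's lemma we may take $R'$ inclusion-minimal. Put $\mathcal N^+=\mathcal N(I,B\cap R')$.

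If $R'\subseteq A_i$ for all $i\in I$, then $\mathcal N^+$ is the full simplex on $I$ or has no faces, and both are impossible. So Lemma~\ref{lemma:exposed} applies to $R'$ and some $A_i$ with $i\in I$. It gives a point $t$, which differs from $t_1,\dots,t_k$ by (2). Choose an open $U\ni t$ that misses $t_1,\dots,t_k$, and also misses each of the closed sets $B$, $\R^n\setminus\inte K$, $A_i$ $(i\in I)$ not containing $t$. Let $K'$ be a translate of $K$ containing $R'\setminus U$ and missing $t$. Put
$$
t_{k+1}=t,\qquad B_{k+1}=R'\cap K',\qquad I'=\{i\in I:t\in A_i\}.
$$

The set $B_{k+1}$ contains $t_1,\dots,t_k$ but not $t$. By the minimality of $R'$, the complex $\mathcal N^-=\mathcal N(I,B\cap B_{k+1})$ has $\tilde H_{j-k}=0$, so $\mathcal N^-\ne\mathcal N^+$. If $\sigma\in\mathcal N^+\setminus\mathcal N^-$, then $B\cap\bigcap_{i\in\sigma}A_i$ has a point in $U\setminus\inte K$. By the choice of $U$, this forces $t\in B\setminus\inte K$ and $\sigma\subseteq I'$. Hence
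$$
\mathcal N^+=\mathcal N^-\cup2^{I'},\qquad\mathcal N^-\cap2^{I'}=\mathcal N(I',B\cap B_{k+1}).
$$
Here $I'\neq\emptyset$, since otherwise $\mathcal N^-$ has no faces and $\mathcal N^+=\{\emptyset\}$, whereas $j-k\ge0$. The Mayer--Vietoris sequence now embeds $\tilde H_{j-k}(\mathcal N^+)$ in $\tilde H_{j-k-1}(\mathcal N(I',B\cap B_{k+1}))$. This completes the step, with $I'$ in place of $I$.

For $k=j+1$, condition (3) says that $\mathcal N(I,B)=\{\emptyset\}$. Take any $i\in I$. The intersection of the $j+2$ small sets $B_1,\dots,B_{j+1},A_i$ lies in $\inte K$. Without $B_l$ the intersection contains $t_l$, and without $A_i$ it equals $B\not\subseteq\inte K$. Lemma~\ref{lemma:closed} gives $j+2\le c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:leray}]
Let $j\ge c-1$, let $Z\subset\R^n\setminus\{0\}$ be finite, and let $z\in Z$. For $\lambda<1$ close to $1$, a set $\sigma\subseteq Z$ is separable if and only if $\lambda(K\gdiv\sigma)\not\subseteq\inte K$. So the link of $z$ in $\mathcal C(Z)$ is the complex of Lemma~\ref{lemma:link}, with $R=\lambda(K-z)$ and $A_y=R\cap\lambda(K-y)$ for $y\in Z\setminus\{z\}$. In the exact sequence
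$$
\tilde H_j(\lk z)\to\tilde H_j(\mathcal C(Z\setminus\{z\}))\to\tilde H_j(\mathcal C(Z))
$$
the first group is therefore zero. Adding one point at a time, we conclude that $\tilde H_j(\mathcal C(X))\to\tilde H_j(\mathcal C(Z))$ is injective whenever $X\subseteq Z$.

It remains to find $Z$ for which this map is zero. Triangulate the polyhedron $\bigcup_{\sigma\in\mathcal C(X)}\conv\sigma\subset\R^n\setminus\{0\}$ by a complex $\mathcal L$ in which each $\conv\sigma$ is a subcomplex, and let $Z\supseteq X$ be its vertex set. Every such $\conv\sigma$ is separable, so $\mathcal L\subseteq\mathcal C(Z)$.

By the acyclic carrier theorem there is an augmented chain map from $\mathcal C(X)$ to $\mathcal L$ carried by $\sigma\mapsto\conv\sigma$. Viewed as a map to $\mathcal C(Z)$, it is chain homotopic to the inclusion, because both maps are carried by the full simplices on the sets $Z\cap\conv\sigma$. So the map in homology factors through $\tilde H_j(\mathcal L)$. This group vanishes, since $\mathcal L$ lies in $\R^n$ and $j\ge n$ by Lemma~\ref{lemma:lower}.
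\end{proof}

\begin{remark}\label{remark:ball}
Let the body $K=B\gdiv P$ be an intersection of $N=|P|$ congruent Euclidean balls. A nonempty set $K\gdiv X=B\gdiv(P+X)$ lies in $K$ exactly when $P\subseteq\conv_B(P+X)$. The ball is a generating set, so $c(K)\le N(n+1)$. Such bodies are strictly convex and approximate every convex body.

For $n\ge3$, those close to a pyramid over an $(n-1)$-cube are not generating. Indeed, intersect the pyramid with a slight shift of it along an edge of the base. The result is a body whose top face has dimension $n-2$, so it is not a summand of the pyramid, and the summand relation is closed under limits.
\end{remark}

\section{No equality for arbitrary convex bodies}
\label{section:example}

In this section we prove Theorem~\ref{theorem:example}. The polytope will be a slightly distorted product of an $N$-gon and a tiny $(n-2)$-simplex. The facets coming from the simplex will add nothing to $c(K)$, but they will add $n-2$ to the number of colors.

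Put $q=n-2\ge2$. Write points as $x=(x',x'')\in\R^2\times\R^q$, and regard $\R^q$ as a subspace of $\R^n$. As in~\cite{bui2025}, say that a point $x$ \emph{covers} a vector $v$ if $\ip vx\ge0$.

\subsection*{The construction}
Let $D\subset\R^q$ be a simplex with outer facet normals $e_0,\dots,e_q$ and facet centroids $p_0,\dots,p_q$. Since $q\ge2$, we may place the origin in $\inte D\setminus\conv\{p_0,\dots,p_q\}$. For each $i$, the set $\{0\}\cup\{p_l:l\ne i\}$ misses the $i$th facet, so it can be translated into $\inte D$. Fix $\lambda\in(1,2)$ such that the sets $\{0\}\cup\{\lambda p_l:l\ne i\}$ still have this property. The set $\{\lambda p_0,\dots,\lambda p_q\}$ lies in no translate of $D$.

Choose a unit vector $w\in\R^q$ with $\ip w{p_i}<0$ for all $i$. Let $\Lambda$ and $\Lambda_0$ be the closed cones of vectors in $\R^n$ making angles at most $\theta$ and $\theta/2$ with $w$. Take $\theta<\pi/3$ so small that no $p_i$ covers a nonzero vector of $\Lambda$. In particular $e_i\notin\Lambda$.

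Put $M=nq+q+1$. Choose a finite set $J$ of unit vectors in $\partial\Lambda$ such that:
\begin{enumerate}
\item every point covering a nonzero vector of $\Lambda_0$ covers more than $M$ elements of $J$;
\item for each $i$, the open cone $\{se_i:s\ge0\}+\inte\Lambda_0$ contains an element of $J$;
\item the projections $j'$ of the vectors $j\in J$ are nonzero, have distinct directions, and positively span $\R^2$.
\end{enumerate}
Any sufficiently dense generic subset of the sphere $\Sigma=\partial\Lambda\cap\mathbb S^{n-1}$ will do. Indeed, a point as in (1) covers a cap of $\Sigma$ whose radius is bounded from below. The cone in (2) has points both inside and outside $\Lambda$, so it meets $\Sigma$ in a nonempty open set.

Let $N=|J|$. For small $\delta>0$ define
$$
K=\{t\in\R^n:\ t''\in\delta D,\ \ \ip jt\le|j'|\ \text{ for all }j\in J\}.
$$
We also write $K=\{t:\ip vt\le\beta_v,\ v\in H\}$, where $H=J\cup\{e_0,\dots,e_q\}$. Put $C=\diam D/\sin(\theta/2)$.

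\begin{lemma}\label{lemma:cover}
For sufficiently small $\delta$, the following holds for all nonempty finite sets $X$.
\begin{enumerate}
\item[(a)] If $X$ covers all of $J$ and no nonzero vector of $\Lambda_0$, then $X$ is not separable.
\item[(b)] Suppose that $|x|\le C\delta$ for all $x\in X$, that the projection $X''$ lies in a translate of $\delta D$, and that some $j\in J$ is not covered by $X$. Then $X$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (2), the set $X$ also covers every $e_i$. So it covers all of $H$, and $K\gdiv X\subseteq K$.

(b) Choose $t''$ with $X''+t''\subseteq\delta D$; then $|t''|=O(\delta)$. Put $t'=\rho j'/|j'|$, where $\rho$ is determined by $\ip jt=|j'|-h(X,j)$. Since $h(X,j)<0$, we have $t\notin K$. Moreover $\rho=1+O(\delta)$, and $\ip{l'}{j'/|j'|}<|l'|$ for $l\in J\setminus\{j\}$ by (3). Hence $X+t\subseteq K$ once $\delta$ is small, uniformly in $X$.
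\end{proof}

\subsection*{The Carath\'eodory number is at most $N$}
Let $X$ be an inclusion-minimal finite set with $0\in\conv_KX$, and suppose $|X|>N$. The polytope
$$
P=K\gdiv X=\{t:\ip vt\le\beta_v-h(X,v),\ v\in H\}
$$
is nonempty and lies in $K$. The inequalities with uncovered $v$ are strict on all of $P$, so they can all be omitted. Thus $P$ does not change if we keep only one maximizing point of $X$ for each covered $v$. By minimality, more than $N$ vectors of $H$ are covered, and so at most $q$ are uncovered.

By linear programming duality, for each uncovered $v$ the inequality $\ip vt\le\beta_v$ follows from at most $n$ of the inequalities defining $P$. For a covered $v$ it follows from one. So there is $X_0\subseteq X$ with $|X_0|\le M$ such that $K\gdiv X_0$ satisfies $\ip vt\le\beta_v$ for all uncovered $v$ and all $v=e_i$.

If $x\in X\setminus X_0$, then $X\setminus\{x\}$ is separable and contains $X_0$. Hence some $j(x)\in J$ is covered by $x$ and by no other point of $X$. Fewer than $M$ elements of $J$ are not of the form $j(x)$, so each point of $X$ covers at most $M$ elements of $J$. By (1), the set $X$ covers no nonzero vector of $\Lambda_0$. Therefore every $x\in X$ satisfies
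$$
|x|\sin(\theta/2)\le-\ip wx\le|x''|\le\delta\diam D,
$$
where the last inequality holds because $t''$ and $t''+x''$ both lie in $\delta D$ for $t\in P$. Now Lemma~\ref{lemma:cover}(b) shows that $X$ covers $J$. At most $N$ points of $X$ suffice for this, and they form a non-separable set by Lemma~\ref{lemma:cover}(a). This contradicts minimality, so $c(K)\le N$.

\subsection*{The colors}
For $j\in J$, let $y_j$ be the outer normal of $\Lambda$ at $j$, of length $\eta$ much smaller than $\delta$. The only unit vector of $\Lambda$ that it covers is $j$. Put
$$
Y=\{y_j:j\in J\},\qquad Z=\{\delta\lambda p_0,\dots,\delta\lambda p_q\}.
$$
The set $Y$ is not separable by Lemma~\ref{lemma:cover}(a), and $Z$ is not separable because it lies in no translate of $K$. If we delete one point $y_j$ and one point of $Z$ from $Y\cup Z$, then the rest satisfies the hypotheses of Lemma~\ref{lemma:cover}(b) for small $\eta$, and so it is separable.

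In particular, all proper subsets of $Y$ are separable. Since $Y$ lies in $K$, this gives $c(K)=N$. Finally, take $N-1$ copies of $Y$ and $q$ copies of $Z$ as the colors. Every transversal omits a point of $Y$ and a point of $Z$, so it is separable, while no color is separable. Hence $\cc(K)\ge N+q=c(K)+n-2$, and Theorem~\ref{theorem:example} is proved.\qed

\section{Necessity of the generating property for smooth bodies}
\label{section:smooth}

Let $K$ have $C^2$ boundary of positive curvature. For $u\ne0$, let $k(u)$ be the boundary point with outer normal $u$. Let $\II_u$ be $|u|$ times the second fundamental form at $k(u)$; this is a positive definite form on $u^\perp$. The support function $h=h(K,\cdot)$ is $C^2$ away from the origin. Its Hessian at $u$ is the inverse form~\cite[Section~2.5]{schneider}:
$$
H_u(\xi)=\max_{e\perp u}\bigl(2\ip\xi e-\II_u(e)\bigr).
$$

We start with a sufficient condition for the generating property. A criterion for smooth generating sets is due to Ivanov~\cite{ivanov2007}, and we claim no novelty for the lemma below; we prove it in the form we need. It is analogous to the curvature condition in optimal transport studied by Loeper~\cite{loeper2009}.

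\begin{lemma}\label{lemma:curvature}
Suppose $\II_{v+w}(e)\le\II_v(e)+\II_w(e)$ for all linearly independent $v,w$ and all $e\perp v,w$. Then $K$ is a generating set.
\end{lemma}

\begin{proof}
By a theorem of Karasev~\cite{kar2001gen} (see also~\cite[Section~1]{hk2017}), it suffices to show that every nonempty $P=(K-a)\cap(K-b)$ with $a\ne b$ is a summand of $K$. If $P$ has no interior, it is a point. Otherwise we must show that $g=h-h(P,\cdot)$ is convex. Since $g$ is continuous, it is enough to check that
\begin{equation}\label{eq:second}
\liminf_{s\to0}\frac{g(u+s\xi)+g(u-s\xi)-2g(u)}{s^2}\ge0\qquad\text{for all }u\ne0\text{ and all }\xi.
\end{equation}

Let $p\in F(P,u)$. Then $u=v+w$, with $v$ and $w$ in the normal cones of $K-a$ and $K-b$ at $p$. If $w=0$, then $g\ge\ip a\cdot$ with equality at $u$, and~\eqref{eq:second} follows. The case $v=0$ is the same. Otherwise $v$ and $w$ are linearly independent, because $a\ne b$ and $P$ has interior. For any splitting $\xi=\xi_1+\xi_2$ we have
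$$
g(u+s\xi)\ge h(u+s\xi)-h(K-a,v+s\xi_1)-h(K-b,w+s\xi_2),
$$
with equality at $s=0$. The second derivative of the right side at $0$ is $H_u(\xi)-H_v(\xi_1)-H_w(\xi_2)$. By Fenchel duality and the hypothesis,
$$
\min_{\xi_1+\xi_2=\xi}\bigl(H_v(\xi_1)+H_w(\xi_2)\bigr)=\max_{e\perp v,w}\bigl(2\ip\xi e-\II_v(e)-\II_w(e)\bigr)\le H_u(\xi).
$$
So the minimizing splitting gives~\eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:smooth}]
The generating case follows from Theorem~\ref{theorem:general}(b) and Lemma~\ref{lemma:lower}. Suppose that $K$ is not generating and that $c=c(K)<\infty$. By Lemma~\ref{lemma:curvature} there are independent $v,w$ and a unit vector $e\perp v,w$ such that, for $u=v+w$,
$$
\II_u(e)>\II_v(e)+\II_w(e).
$$
We will find a small set that reaches $\partial K$ only along a curve, whose points can be cut off one at a time.

Translate $K$ so that $k(u)=0$. Let $\rho$ be the signed distance to $\partial K$, negative inside; it is $C^2$ near $\partial K$. The translate $K(\nu,p)=K-k(\nu)+p$ has outer normal $\nu$ at $p$. It is defined by $\rho_{\nu,p}\le0$, where $\rho_{\nu,p}(t)=|\nu|\,\rho(t-p+k(\nu))$.

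The boundaries of $K$ and $K'=K(v,0)$ meet transversally at $0$. So their intersection contains a $C^2$ curve $\gamma(s)$, $|s|\le\varepsilon$, with $\gamma(0)=0$, $\gamma'(0)=e$, and $\ip e{\gamma(s)}=s$. Differentiating twice gives $\ip u{\gamma''(0)}=-\II_u(e)$ and $\ip v{\gamma''(0)}=-\II_v(e)$. Hence
$$
(\rho_{w,0}\circ\gamma)''(0)=\II_w(e)+\II_v(e)-\II_u(e)<0 .
$$
By continuity we can choose $r>0$ and decrease $\varepsilon$ so that $\rho_{\nu,\gamma(s)}\circ\gamma$ is strictly concave on $[-\varepsilon,\varepsilon]$ whenever $|s|\le\varepsilon$ and $|\nu-w|\le r$. We decrease $\varepsilon$ further so that the orthogonal projection $w(s)$ of $w$ to $\gamma'(s)^\perp$ is within $r/2$ of $w$. Put $\Gamma=\gamma([-\varepsilon,\varepsilon])$. If $\nu\perp\gamma'(s)$, the concave function above vanishes at $s$ together with its derivative. Thus
\begin{equation}\label{eq:touch}
\Gamma\setminus\{\gamma(s)\}\subset\inte K(\nu,\gamma(s))\qquad\text{if }|\nu-w|\le r\text{ and }\nu\perp\gamma'(s).
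\end{equation}

Let $A=\conv_K\gamma([-\delta,\delta])$. By~\eqref{eq:homothet}, this set is small and shrinks to $\{0\}$ as $\delta\to0$. We claim that $A\setminus\inte K\subseteq\Gamma$ for small $\delta$.

Take $p\in A$, and put $s=\ip ep$ and $d=p-\gamma(s)$, so that $d\perp e$. Suppose $d\ne0$. Let $u(s)$ and $v(s)$ be the outer normals of $K$ and $K'$ at $\gamma(s)$, of lengths $|u|$ and $|v|$. Since $A\subseteq K'$, we have $\ip{v(s)}d\le0$. Let $\hat d$ be the normalized projection of $d$ to $\gamma'(s)^\perp$, and put $\nu=w(s)+\frac r2\hat d$. By~\eqref{eq:touch} we have $A\subseteq K(\nu,\gamma(s))$, so $\ip\nu d\le0$.

As $\delta\to0$, we have $\ip{\hat d}d/|d|\to1$ and $u(s)-v(s)-w(s)\to0$, uniformly in $p$. Adding the two inequalities, we get $\ip{u(s)}d\le-\frac r4|d|$ for small $\delta$. Therefore
$$
|u|\,\rho(p)=\ip{u(s)}d+O(|d|^2)<0,
$$
so $p\in\inte K$. This proves the claim.

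Now take $c+1$ distinct points $t_0,\dots,t_c$ of $\gamma([-\delta,\delta])\subseteq A\cap\partial K$. For each $p=\gamma(s)\in\Gamma$, by~\eqref{eq:touch} a slight shift $K_p$ of $K(w(s),p)$ misses $p$ and contains every $t_i\ne p$. The complements of finitely many $K_p$ cover $\Gamma$. By the claim, the intersection of the corresponding small sets $A\cap K_p$ lies in $\inte K$. Each of these sets misses at most one $t_i$, so any $c$ of them share a point of $\partial K$. This contradicts Lemma~\ref{lemma:closed}, whose statement does not depend on the position of $K$.
\end{proof}

We end with two questions that our results leave open.

\begin{question}
For $n\ge4$, the largest value of $\cc(K)-c(K)$ over bodies with finite $c(K)$ is $n-2$, $n-1$, or $n$. Which is it? The color $Z$ in Section~\ref{section:example} lies in no translate of $K$, as~\cite[Theorem~1.3]{hk2017} permits. Does the gap still grow with $n$ if such colors are excluded?
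\end{question}

\begin{question}
Does $c(K)\le n+1$ imply $\cc(K)\le n+1$ when $K$ is neither generating nor strictly convex?
\end{question}

\end{document}
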